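\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\Aq}{\mathbf{A}_q}
\newcommand{\dprod}{\mathop{\overrightarrow{\prod}}\limits}

\begin{document}

\title{A short proof of the quantum Chamber Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Oya's Chamber Ansatz formulae for quantum unipotent cells, in every symmetrizable Kac-Moody type and with the exact powers of $q$. We show that the twisted minors attached to a proper initial part of a reduced word do not change when the last letter of the word is deleted. This follows from a single highest weight vector in a tensor square. The argument uses neither canonical bases nor braid group symmetries.
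\end{abstract}

\maketitle

\section{Introduction}

\subsection{About this subject}
A generic element of a unipotent cell is a product of elements of simple root subgroups. The \emph{Chamber Ansatz} of Berenstein, Fomin and Zelevinsky \cite{BFZ,BZ} recovers the factors from the minors of a twist of that element. Berenstein and Rupel \cite{BR} proved a quantum version for squares of acyclic Coxeter elements and conjectured it in general. Kimura and Oya \cite{KO} then constructed the quantum twist for all Weyl group elements, and Oya \cite{Oya} proved the quantum Chamber Ansatz for it. We know of no other proof in this generality. The purpose of this paper is to give a simpler one.

\subsection{Chamber Ansatz formulae}\label{ss:classical}
We begin with the classical picture, which serves only as motivation. Let $G$ be a simply connected complex semisimple group, with opposite Borel subgroups $B_\pm$ and unipotent radicals $N_\pm$. Take a reduced word $(i_1,\dots,i_\ell)$ of a Weyl group element $w$, and a point
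\[
y=\exp(t_1f_{i_1})\cdots\exp(t_\ell f_{i_\ell}),\qquad t_1,\dots,t_\ell\in\mathbb{C}^\times,
\]
of the cell $N_-^w=N_-\cap B_+\dot wB_+$. The transpose $z\in N_+$ of the inverse twist of $y$ satisfies $yB_+=z\dot wB_+$. The Chamber Ansatz amounts to saying that certain minors of $z$ are explicit Laurent monomials in the $t_j$.

Put $i=i_\ell$, $v=ws_i$ and $y'=y\exp(-t_\ell f_i)$, and let $P_i\supset B_+$ be the minimal parabolic subgroup attached to $i$. The last letter is invisible in $G/P_i$, so $y'P_i=z\dot vP_i$. On the other hand, $G/B_+\to G/P_i$ is injective on $B_+\dot vB_+/B_+$. Hence $y'B_+=z\dot vB_+$, and the same $z$ serves for the shorter word. The passage from $z\dot wB_+$ to $z\dot vB_+$ is the \emph{reduction map} used by Marsh and Rietsch \cite[Section 4]{MR} in their generalization of the Chamber Ansatz.

\subsection{Quantum Chamber Ansatz formulae---Main result}
Let $\Aq[N_-^w]$ be the quantum unipotent cell and $\eta_{w,q}$ its twist automorphism. For a reduced word $\bm i=(i_1,\dots,i_\ell)$ of $w$, let $\Phi_{\bm i}$ be the Feigin homomorphism from $\Aq[N_-^w]$ to the quantum torus in $t_1,\dots,t_\ell$. Write $w_{\le k}=s_{i_1}\cdots s_{i_k}$, and let $D_{w_{\le k}\lambda,\lambda}$ be the unipotent quantum minor. All definitions are recalled below.

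\begin{introtheorem}[Theorem \ref{t:main}, Corollary \ref{c:CA}]
For $0\le k\le\ell$ and every dominant integral weight $\lambda$,
\[
(\Phi_{\bm i}\circ\eta_{w,q}^{-1})([D_{w_{\le k}\lambda,\lambda}])
=\Bigl(\prod_{j=1}^kq_{i_j}^{d_j(d_j+1)/2}\Bigr)t_1^{-d_1}\cdots t_k^{-d_k},
\qquad d_j=\langle w_{\le j}h_{i_j},w_{\le k}\lambda\rangle.
\]
If $D'_{k,\lambda}$ denotes this element, then for $1\le k\le\ell$ and an explicit integer $N_k$,
\[
t_k=q^{N_k}(D'_{k-1,\varpi_{i_k}})^{-1}(D'_{k,\varpi_{i_k}})^{-1}\dprod_{j\in I\setminus\{i_k\}}(D'_{k,\varpi_j})^{-a_{j,i_k}}.
\]
\end{introtheorem}

The first formula for $\lambda=\varpi_{i_k}$ is \cite[Theorem 3.5]{Oya}, and the second is \cite[Corollary 3.7]{Oya}.

Our proof follows the two steps of subsection \ref{ss:classical}. On matrix coefficients whose highest weight is fixed by $s_i$, the formula for $\Phi_{\bm i}\circ\eta_{w,q}^{-1}$ does not involve the last letter $i$. Moreover, every matrix coefficient that we need can be written with such a highest weight, by replacing $\lambda$ with $\lambda+s_i\lambda$. We may therefore delete letters until $k=\ell$. In that case the twist just inverts the minor, up to a power of $q$.

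The replacement has precedents. For $\lambda=\varpi_i$, the component $V(\lambda+s_i\lambda)$ of $V(\lambda)\otimes V(\lambda)$ is the one behind the determinantal identity of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ} and its quantization by Gei\ss, Leclerc and Schr\"oer \cite{GLS}. In finite type, Yakimov \cite{Yak} described quantum Schubert cells by means of highest weights fixed by a parabolic subgroup. Our contribution is the observation that this replacement, which we prove directly, gives the quantum Chamber Ansatz at once.

\subsection{Notation}
Algebras, modules and tensor products are over $\mathbb{Q}(q)$, with $q$ an indeterminate. A dot denotes a module action, and $\wt$ denotes the weight of a homogeneous element.

\section{Preliminaries}
This section recalls the objects in the theorem, with the conventions of \cite{Oya}.

\subsection{Quantized enveloping algebras}
Fix a root datum for a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$. It has a weight lattice $P$ with dual $P^*$, linearly independent simple roots $\alpha_i\in P$ and simple coroots $h_i\in P^*$, and a symmetric $\mathbb{Q}$-valued form on $P$. These satisfy
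\[
a_{ij}=\langle h_i,\alpha_j\rangle,\qquad(\alpha_i,\alpha_i)\in2\mathbb{Z}_{>0},\qquad\langle h_i,\mu\rangle=2(\alpha_i,\mu)/(\alpha_i,\alpha_i).
\]
Let $P_+$ be the set of dominant weights, choose $\varpi_i\in P_+$ with $\langle h_j,\varpi_i\rangle=\delta_{ij}$, and put $Q_+=\sum_i\mathbb{Z}_{\ge0}\alpha_i$. Let $W$ be the Weyl group and $I(w)$ the set of reduced words of $w\in W$. Recall that $\ell(ws_i)>\ell(w)$ if and only if $w\alpha_i\in Q_+$.

The quantized enveloping algebra $\Uq$ has the usual generators $e_i$, $f_i$, $q^h$ ($i\in I$, $h\in P^*$). The $e_i$ generate $\Uq^+$ and the $f_i$ generate $\Uq^-$. We put
\[
q_i=q^{(\alpha_i,\alpha_i)/2},\qquad k_i=q^{(\alpha_i,\alpha_i)h_i/2},\qquad[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad f_i^{(n)}=\frac{f_i^n}{[1]_i\cdots[n]_i},
\]
and define $e_i^{(n)}$ likewise. Let $\varphi$ be the anti-involution of $\Uq$ which exchanges $e_i$ with $f_i$ and fixes $q^h$. We use the coproduct
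\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,\qquad\Delta(q^h)=q^h\otimes q^h.
\]

\subsection{Integrable modules}
The facts in this subsection are standard; see \cite{Lus}. For $\lambda\in P_+$, let $V(\lambda)$ be the irreducible integrable module with highest weight vector $u_\lambda$. Its weight spaces are finite dimensional, and its weights form a $W$-stable subset of $\lambda-Q_+$. It has a nondegenerate symmetric form with
\[
(u_\lambda,u_\lambda)_\lambda=1,\qquad(x.u,u')_\lambda=(u,\varphi(x).u')_\lambda,
\]
for which distinct weight spaces are orthogonal. If a nonzero vector of weight $\nu$ in an integrable module is killed by all $e_j$, then $\nu\in P_+$ and the vector generates a copy of $V(\nu)$.

Fix $j\in I$. Let $z\ne0$ be a weight vector of $V(\lambda)$ with $e_j.z=0$, and put $r=\langle h_j,\wt z\rangle$. Then $r\ge0$, the vector $f_j^{(r)}.z$ is nonzero of weight $s_j\wt z$, and
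\begin{equation}\label{eq:string}
f_j^{(r+1)}.z=0,\qquad e_jf_j^{(a)}.z=[r-a+1]_j\,f_j^{(a-1)}.z\quad(a\ge1).
\end{equation}
If $z'$ is another such vector and $r'=\langle h_j,\wt z'\rangle$, then
\begin{equation}\label{eq:tensor}
f_j^{(r+r')}.(z\otimes z')=f_j^{(r)}.z\otimes f_j^{(r')}.z'.
\end{equation}
Indeed, in $\Delta(f_j^{(r+r')})=\sum_{a+b=r+r'}q_j^{-ab}f_j^{(a)}\otimes k_j^{-a}f_j^{(b)}$ only the term $(a,b)=(r,r')$ contributes, and $k_j^{-r}$ acts on $f_j^{(r')}.z'$ by $q_j^{rr'}$.

\begin{definition}\label{d:extremal}
The \emph{extremal vectors} $u_{w\lambda}\in V(\lambda)_{w\lambda}$ are obtained from $u_\lambda$ by the rule
\[
u_{s_jw\lambda}=f_j^{(\langle h_j,w\lambda\rangle)}.u_{w\lambda}\qquad\text{if }\ell(s_jw)>\ell(w).
\]
Under this length condition $e_j.u_{w\lambda}=0$. The vector $u_{w\lambda}$ depends only on the weight $w\lambda$, and $(u_{w\lambda},u_{w\lambda})_\lambda=1$.
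\end{definition}

\subsection{Quantum unipotent cells and quantum twist automorphisms}
Let $(\ ,\ )_L$ be Lusztig's nondegenerate symmetric form on $\Uq^-$. It is determined by $(1,1)_L=1$ and $(f_ix,y)_L=(1-q_i^2)^{-1}(x,e_i'(y))_L$, where $e_i'(f_j)=\delta_{ij}$ and $e_i'(xy)=e_i'(x)y+q^{(\alpha_i,\wt x)}xe_i'(y)$.

\begin{definition}
For $u,u'\in V(\lambda)$, the \emph{unipotent quantum matrix coefficient} $D_{u,u'}\in\Uq^-$ is given by
\[
(D_{u,u'},y)_L=(u,y.u')_\lambda\qquad(y\in\Uq^-).
\]
The \emph{unipotent quantum minors} are the elements $D_{w\lambda,w'\lambda}=D_{u_{w\lambda},u_{w'\lambda}}$. Note that $D_{\lambda,\lambda}=1$.
\end{definition}

\begin{definition}[see \cite{KO}]
For $(i_1,\dots,i_\ell)\in I(w)$, let $\mathbf{U}_w^-$ be the span of the monomials $f_{i_1}^{a_1}\cdots f_{i_\ell}^{a_\ell}$. It depends only on $w$, and its orthogonal complement $(\mathbf{U}_w^-)^\perp$ is an ideal of $\Uq^-$. The classes of $q^mD_{w\lambda,\lambda}$ ($m\in\mathbb{Z}$, $\lambda\in P_+$) form an Ore set in $\Uq^-/(\mathbf{U}_w^-)^\perp$. The localization is the \emph{quantum unipotent cell} $\Aq[N_-^w]$. The image of $x\in\Uq^-$ in it is written $[x]_w$, or simply $[x]$.
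\end{definition}

\begin{proposition}[{\cite[Theorem 6.1]{KO}}]\label{p:twist}
For every $w\in W$, the algebra $\Aq[N_-^w]$ has an automorphism $\eta_{w,q}$ such that, for $\lambda\in P_+$ and weight vectors $u\in V(\lambda)$,
\begin{align*}
\eta_{w,q}([D_{u,u_\lambda}])&=q^{-(\lambda,\wt u-\lambda)}[D_{w\lambda,\lambda}]^{-1}[D_{u_{w\lambda},u}],\\
\eta_{w,q}([D_{w\lambda,\lambda}]^{-1})&=q^{(\lambda,w\lambda-\lambda)}[D_{w\lambda,\lambda}].
\end{align*}
\end{proposition}

This is the definition of the \emph{quantum twist automorphism}. Multiplying the two formulae gives
\begin{equation}\label{eq:inverse}
\eta_{w,q}^{-1}([D_{u_{w\lambda},u}])=q^{(\lambda,\wt u-w\lambda)}[D_{w\lambda,\lambda}]^{-1}[D_{u,u_\lambda}].
\end{equation}

\section{Quantum Chamber Ansatz}
Throughout this section we fix $w\in W$ and $\bm i=(i_1,\dots,i_\ell)\in I(w)$. For $0\le k\le\ell$ we put $w_{\le k}=s_{i_1}\cdots s_{i_k}$.

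\begin{definition}
The \emph{quantum torus} $\mathcal{L}_{\bm i}$ is generated by $t_1^{\pm1},\dots,t_\ell^{\pm1}$, with $t_jt_m=q^{(\alpha_{i_j},\alpha_{i_m})}t_mt_j$ for $j<m$. The \emph{Feigin homomorphism} of the word $(i_1,\dots,i_k)$ is the map $\Phi_k\colon\Uq^-\to\mathcal{L}_{\bm i}$ given by
\begin{equation}\label{eq:Feigin}
\Phi_k(x)=\sum_{a_1,\dots,a_k\ge0}\Bigl(\prod_{j=1}^kq_{i_j}^{a_j(a_j-1)/2}\Bigr)\bigl(x,f_{i_1}^{(a_1)}\cdots f_{i_k}^{(a_k)}\bigr)_L\,t_1^{a_1}\cdots t_k^{a_k}.
\end{equation}
It is an algebra homomorphism \cite[Theorem 2.1]{Ber}. We also write $\Phi_{\bm i}$ for $\Phi_\ell$.
\end{definition}

\begin{definition}
For $0\le k\le\ell$ and any $\lambda\in P$, put
\[
X_k(\lambda)=\Bigl(\prod_{j=1}^kq_{i_j}^{d_j(d_j+1)/2}\Bigr)t_1^{-d_1}\cdots t_k^{-d_k},
\qquad d_j=\langle w_{\le j}h_{i_j},w_{\le k}\lambda\rangle=\langle h_{i_j},s_{i_{j+1}}\cdots s_{i_k}\lambda\rangle.
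\]
Applying the reflections one at a time, we have
\begin{equation}\label{eq:telescope}
\lambda-s_{i_{j+1}}\cdots s_{i_k}\lambda=\sum_{j<m\le k}d_m\alpha_{i_m}\qquad(0\le j\le k).
\end{equation}
\end{definition}

Part (1) of the next proposition is due to Berenstein \cite{Ber}, and is needed already to define $\Phi_{\bm i}$ on $\Aq[N_-^w]$. We include a proof for completeness.

\begin{proposition}\label{p:monomial}
Let $0\le k\le\ell$.
\begin{enumerate}
\item For $\lambda\in P_+$, we have $\Phi_k(D_{w_{\le k}\lambda,\lambda})=X_k(-\lambda)$.
\item For $\lambda,\mu\in P$, we have $X_k(\lambda)X_k(\mu)=q^{(\lambda,w_{\le k}\mu-\mu)}X_k(\lambda+\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $v=w_{\le k}$ and $z=f_{i_1}^{(a_1)}\cdots f_{i_k}^{(a_k)}.u_\lambda$. We show that $z\in\Uq^+.u_{v\lambda}$ and $(u_{v\lambda},z)_\lambda=\prod_j\delta_{a_j,d_j}$, by induction on the length of the word. The empty word is trivial. Otherwise write $v=s_{i_1}v'$ and $z=f_{i_1}^{(a_1)}.z'$, where $z'\in\Uq^+.u_{v'\lambda}$ by induction. By \eqref{eq:string}, we have $e_{i_1}^{(d_1)}.u_{v\lambda}=u_{v'\lambda}$ and $f_{i_1}.u_{v\lambda}=0$. Thus $\Uq^+.u_{v\lambda}$ contains $z'$ and is stable under $f_{i_1}$, so it contains $z$. The pairing equals $(e_{i_1}^{(a_1)}.u_{v\lambda},z')_\lambda$. For $a_1>d_1$ the first entry is zero. For $a_1<d_1$ its weight lies outside $v'\lambda+Q_+$, so the pairing is zero. For $a_1=d_1$ the induction hypothesis applies.

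(2) Let $d_j$ and $d_j'$ be the integers attached to $\lambda$ and $\mu$. Reordering the variables gives $X_k(\lambda)X_k(\mu)=q^{-c}X_k(\lambda+\mu)$, where by \eqref{eq:telescope}
\[
c=\sum_{j=1}^kd_j'\Bigl(d_j\frac{(\alpha_{i_j},\alpha_{i_j})}2+\sum_{j<m\le k}d_m(\alpha_{i_j},\alpha_{i_m})\Bigr)
=\sum_{j=1}^kd_j'(\alpha_{i_j},\lambda)=(\lambda,\mu-w_{\le k}\mu).\qedhere
\]
\end{proof}

\begin{definition}
The map $\Phi_k$ vanishes on $(\mathbf{U}^-_{w_{\le k}})^\perp$. By Proposition \ref{p:monomial} (1) it induces a homomorphism $\Aq[N_-^{w_{\le k}}]\to\mathcal{L}_{\bm i}$, for which we keep the same name. Define
\[
\Theta_k\colon\Uq^-\to\mathcal{L}_{\bm i},\qquad\Theta_k(x)=(\Phi_k\circ\eta_{w_{\le k},q}^{-1})([x]_{w_{\le k}}).
\]
By \eqref{eq:inverse}, for $\lambda\in P_+$ and a weight vector $u\in V(\lambda)$,
\begin{equation}\label{eq:Theta}
\Theta_k(D_{u_{w_{\le k}\lambda},u})=q^{(\lambda,\wt u-w_{\le k}\lambda)}\,\Phi_k(D_{w_{\le k}\lambda,\lambda})^{-1}\,\Phi_k(D_{u,u_\lambda}).
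\end{equation}
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{t:main}
Let $0\le k\le\ell$ and $\lambda\in P_+$.
\begin{enumerate}
\item For every weight vector $u\in V(\lambda)$, we have $\Theta_\ell(D_{u_{w_{\le k}\lambda},u})=\Theta_k(D_{u_{w_{\le k}\lambda},u})$.
\item We have $(\Phi_{\bm i}\circ\eta_{w,q}^{-1})([D_{w_{\le k}\lambda,\lambda}])=X_k(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{Oya} also compares the twists of two Weyl group elements, but it deletes the \emph{first} letter of $\bm i$. That changes the minor. To follow the change, the minor is first expressed through a dual canonical basis vector, by results of \cite{Kim,KO}. The argument then uses Demazure crystals, Lusztig's braid group symmetries, a commutation formula for $e_i^{(p)}$ and a $q$-binomial summation. Deleting the \emph{last} letter leaves the minor unchanged as an element of $\Uq^-$, and none of these tools is needed. The only fact about the twist used below is its defining formula, in the form \eqref{eq:Theta}.
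\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $i\in I$ and $\lambda\in P_+$, and put
\[
n=\langle h_i,\lambda\rangle,\qquad\nu=\lambda+s_i\lambda=2\lambda-n\alpha_i,\qquad\text{so that }\langle h_i,\nu\rangle=0.
\]
Define $c_0=1$ and $c_{a+1}=-q_i^{n-2a}[a+1]_i[n-a]_i^{-1}c_a$ for $0\le a<n$. The vector
\[
\sum_{a=0}^nc_a\,f_i^{(a)}.u_\lambda\otimes f_i^{(n-a)}.u_\lambda
\]
is nonzero of weight $\nu$. It is killed by $e_i$ because of \eqref{eq:string}, and by the other $e_j$ because they commute with $f_i$. Hence $\nu\in P_+$, and there is a $\Uq$-homomorphism $\iota\colon V(\nu)\to V(\lambda)\otimes V(\lambda)$ sending $u_\nu$ to this vector.

\begin{claim}\label{cl:shape}
Let $v\in W$ satisfy $\ell(vs_i)>\ell(v)$. Then
\[
\iota(u_{v\nu})=\sum_{a=0}^nc_a\,z_a\otimes z_{n-a}
\]
for some nonzero vectors $z_a$ of weight $v(\lambda-a\alpha_i)$, with $z_0=u_{v\lambda}$ and $z_n=u_{vs_i\lambda}$.
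\end{claim}

\begin{proof}[Proof of Claim \ref{cl:shape}]
We use induction on $\ell(v)$, the case $v=e$ being the definition of $\iota$. Write $v=s_jv'$ with $\ell(v')=\ell(v)-1$. Then $\ell(s_jv's_i)=\ell(v')+2$. In particular the claim applies to $v'$, and gives vectors $z_a'$. Also, both $\gamma={v'}^{-1}\alpha_j$ and $s_i\gamma$ are positive roots, so $\gamma\in Q_+\setminus\mathbb{Z}\alpha_i$. Therefore $\lambda-a\alpha_i+\gamma$ is not a weight of $V(\lambda)$, and neither is its image $\wt z_a'+\alpha_j$ under $v'$. Thus $e_j.z_a'=0$ for all $a$. Now apply $f_j^{(\langle h_j,v'\nu\rangle)}$ to $\iota(u_{v'\nu})$. By \eqref{eq:tensor} and Definition \ref{d:extremal}, the claim holds with $z_a=f_j^{(\langle h_j,\wt z_a'\rangle)}.z_a'$.
\end{proof}

\begin{claim}\label{cl:replace}
Let $v\in W$ satisfy $\ell(vs_i)>\ell(v)$. For every weight vector $u\in V(\lambda)$ there is a weight vector $u'\in V(\nu)$, possibly zero, such that $D_{u_{v\lambda},u}=D_{u_{v\nu},u'}$.
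\end{claim}

\begin{proof}[Proof of Claim \ref{cl:replace}]
Let $p\colon V(\nu)\to V(\lambda)$ be $\iota$ followed by the contraction $z\otimes z'\mapsto(z',u_{vs_i\lambda})_\lambda\,z$. For $x\in\Uq^+$, the difference $\Delta(x)-x\otimes1$ is a sum of tensors whose second factors have weights in $Q_+\setminus\{0\}$. In Claim \ref{cl:shape}, the second factor $z_{n-a}$ has weight $vs_i\lambda+a\,v\alpha_i$, and $v\alpha_i\in Q_+\setminus\{0\}$. So in $\Delta(x).\iota(u_{v\nu})$, the contraction retains only $x\otimes1$ applied to the term $a=0$. That is,
\[
p(x.u_{v\nu})=x.u_{v\lambda}\qquad(x\in\Uq^+).
\]
The functional $(p(-),u)_\lambda$ is supported on the weight space of $V(\nu)$ of weight $\wt u+vs_i\lambda$. Hence it equals $(-,u')_\nu$ for some $u'$ in that space. For $y\in\Uq^-$ we get
\[
(u_{v\nu},y.u')_\nu=(p(\varphi(y).u_{v\nu}),u)_\lambda=(\varphi(y).u_{v\lambda},u)_\lambda=(u_{v\lambda},y.u)_\lambda.\qedhere
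\]
\end{proof}

We prove (1), for all $\lambda$ and $u$ at once, by descending induction on $k$. The case $k=\ell$ is trivial. Let $k<\ell$ and $x=D_{u_{w_{\le k}\lambda},u}$. Apply Claim \ref{cl:replace} with $v=w_{\le k}$ and $i=i_{k+1}$. Since $s_i\nu=\nu$, we have $w_{\le k}\nu=w_{\le k+1}\nu$, so
\[
x=D_{u_{w_{\le k}\nu},u'}=D_{u_{w_{\le k+1}\nu},u'}.
\]
The induction hypothesis gives $\Theta_\ell(x)=\Theta_{k+1}(x)$. Since $f_i.u_\nu=0$, formula \eqref{eq:Feigin} gives
\[
\Phi_{k+1}(D_{z,u_\nu})=\Phi_k(D_{z,u_\nu})\qquad\text{for all }z\in V(\nu).
\]
Consequently the right-hand side of \eqref{eq:Theta} for the pair $(\nu,u')$ is the same for $k+1$ as for $k$. Thus $\Theta_{k+1}(x)=\Theta_k(x)$, which proves (1).

For (2), take $u=u_\lambda$. By (1), \eqref{eq:Theta} and Proposition \ref{p:monomial},
\[
\Theta_\ell(D_{w_{\le k}\lambda,\lambda})=\Theta_k(D_{w_{\le k}\lambda,\lambda})=q^{(\lambda,\lambda-w_{\le k}\lambda)}X_k(-\lambda)^{-1}=X_k(\lambda).\qedhere
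\]
\end{proof}

\begin{example}
In type $A_2$, with $(\alpha_i,\alpha_i)=2$, take $\bm i=(1,2,1)$, $k=2$ and $\lambda=\varpi_1$. Then $\nu=\varpi_2$, and Claim \ref{cl:replace} for $u=u_{\varpi_1}$ is the identity
\[
D_{s_1s_2\varpi_1,\varpi_1}=(1-q^2)f_1=D_{s_1s_2\varpi_2,s_2\varpi_2}.
\]
Applied to the last expression, \eqref{eq:Theta} gives $(t_1t_2)^{-1}t_2=qt_1^{-1}$ for both $\Theta_3$ and $\Theta_2$.
\end{example}

It remains to solve for $t_k$. The computation is the classical one of \cite[Section 4]{BZ}, and Proposition \ref{p:monomial} (2) supplies the powers of $q$.

\begin{corollary}\label{c:CA}
Put $D'_{m,\lambda}=(\Phi_{\bm i}\circ\eta_{w,q}^{-1})([D_{w_{\le m}\lambda,\lambda}])$. Let $1\le k\le\ell$ and $i=i_k$, and fix a total order on $J=I\setminus\{i\}$. Then
\[
t_k=q^{N_k}(D'_{k-1,\varpi_i})^{-1}(D'_{k,\varpi_i})^{-1}\dprod_{j\in J}(D'_{k,\varpi_j})^{-a_{ji}},
\]
where the product is taken in increasing order, $N_k=(\alpha_i,\alpha_i)/2+n_1-n_2$, and
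\begin{align*}
n_1&=(\varpi_i,w_{\le k-1}\varpi_i-\varpi_i),\\
n_2&=\sum_{j\in J}\binom{-a_{ji}}{2}(\varpi_j,w_{\le k}\varpi_j-\varpi_j)
+\sum_{j,j'\in J;\ j<j'}a_{ji}a_{j'i}(\varpi_j,w_{\le k}\varpi_{j'}-\varpi_{j'}).
\end{align*}
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $D'_{m,\lambda}=X_m(\lambda)$. The definition of $X_k$ and \eqref{eq:telescope} give
\[
X_k(\varpi_i)=q_iX_{k-1}(s_i\varpi_i)\,t_k^{-1},\qquad
t_k^{-1}X_{k-1}(\varpi_i)\,t_k=q^{(\alpha_i,w_{\le k-1}\varpi_i-\varpi_i)}X_{k-1}(\varpi_i).
\]
Put $\nu=\varpi_i+s_i\varpi_i$. Since $\alpha_i+s_i\varpi_i=\varpi_i$ and $\langle h_i,\nu\rangle=0$, Proposition \ref{p:monomial} (2) yields
\[
X_k(\varpi_i)X_{k-1}(\varpi_i)\,t_k=q_iq^{n_1}X_{k-1}(\nu)=q_iq^{n_1}X_k(\nu).
\]
The weights $\nu$ and $-\sum_{j\in J}a_{ji}\varpi_j$ take the same value on every simple coroot, so they have the same image under $X_k$. Repeated use of Proposition \ref{p:monomial} (2) therefore gives
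\[
\dprod_{j\in J}X_k(\varpi_j)^{-a_{ji}}=q^{n_2}X_k(\nu).
\]
Eliminating $X_k(\nu)$ from the last two equalities proves the corollary.
\end{proof}

\begin{thebibliography}{BFZ}

\bibitem[Ber]{Ber} A.~Berenstein, \emph{Group-like elements in quantum groups, and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996), 49--149.

\bibitem[BR]{BR} A.~Berenstein and D.~Rupel, \emph{Quantum cluster characters of Hall algebras}, Selecta Math. (N.S.) \textbf{21} (2015), 1121--1176.

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. \textbf{72} (1997), 128--166.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

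\bibitem[GLS]{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Cluster structures on quantum coordinate rings}, Selecta Math. (N.S.) \textbf{19} (2013), 337--397.

\bibitem[Kim]{Kim} Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012), 277--331.

\bibitem[KO]{KO} Y.~Kimura and H.~Oya, \emph{Twist automorphisms on quantum unipotent cells and dual canonical bases}, Int. Math. Res. Not. IMRN (2021); arXiv:1701.02268.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[MR]{MR} R.~J.~Marsh and K.~Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004), 212--242.

\bibitem[Oya]{Oya} H.~Oya, \emph{The Chamber Ansatz for quantum unipotent cells}, Transform. Groups \textbf{24} (2019); arXiv:1702.00383. Statement numbers refer to the arXiv version.

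\bibitem[Yak]{Yak} M.~Yakimov, \emph{A classification of $H$-primes of quantum partial flag varieties}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1249--1261.

\end{thebibliography}

\end{document}
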